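\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\vv{\mathop{\rm Var}\nolimits}
\def\cov{\mathop{\rm Cov}\nolimits}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\title[A short proof of a deviation inequality]
{A short proof of a deviation inequality for weakly dependent time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, with smaller constants, of Wintenberger's Bernstein
type inequality for $\varphi$-weakly dependent time series. It needs no coupling,
only two conditional moments of block sums and the exponential moment at a single
point. The original statement omits a condition on the dependence coefficients
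that its proof uses. We keep this condition, and we show by an example that the
inequality is false without it.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Wintenberger \cite{W}. Let $X_1,\ldots,X_n$ be observations of a strictly
stationary process with values in a metric space $(\mathcal X,d)$. Let
$f:\mathcal X\to[-1/2,1/2]$ be $1$-Lipschitz with $\E f(X_1)=0$, and put, for
$1\le k\le n$,
$$
S(f)=\sum_{i=1}^nf(X_i),\qquad
\sigma_k^2(f)=\frac1k\vv\Big(\sum_{i=1}^kf(X_i)\Big),\qquad
\overline\sigma_k^2(f)=\max_{k\le r\le n}\sigma_r^2(f).
$$
For independent observations, Bernstein's inequality (see Bennett \cite{Bennett})
reads
\begin{equation}\label{iid}
\P\Big(S(f)\ge\sqrt{2n\sigma_1^2(f)x}+x/6\Big)\le e^{-x},\qquad x\ge0.
\end{equation}

Analogues of \eqref{iid} are due to Lezaud \cite{Lezaud} and Adamczak
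\cite{Adamczak} for Markov chains, to Samson \cite{Samson} for uniformly mixing
sequences, and to Merlev\`ede, Peligrad and Rio \cite{MPR} for geometrically
strongly mixing ones. Some very simple time series are not mixing. They can be
handled by testing dependence on regular functions only, as in Rio \cite{Rio} and
Dedecker and Prieur \cite{DP}. Suppose that the $\varphi$-coefficients of blocks
of length $r$ are bounded by a non increasing sequence $(\delta_r)$, as in
\eqref{MC} below. Theorem 3.1 of \cite{W} then asserts that
\begin{equation}\label{W}
\P\Big(S(f)\ge5.8\sqrt{n\overline\sigma_{k^\ast}^2(f)x}+1.5\,k^\ast x\Big)
\le e^{-x},\qquad x\ge0,
\end{equation}
where $k^\ast=\min\{1\le k\le n:\ k\delta_k\le\overline\sigma_k^2(f)\}$. If this
set is empty there is nothing to prove. (Throughout, we quote the arXiv version of
\cite{W}.) Hang and Steinwart \cite{HS} and Blanchard and Zadorozhnyi \cite{BZ}
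later obtained Bernstein type inequalities under other weak dependence
conditions. Their bounds involve the marginal variance and a reduced sample size,
and do not give \eqref{W}. We know of no proof of \eqref{W} besides that of
\cite{W}.

The statement needs one correction. The proof in \cite{W} uses the inequality
defining $k^\ast$ for all larger $k$ as well, as though this followed from the
definition. We shall need only the following consequence:
\begin{equation}\label{H}
r\delta_r\le\overline\sigma_{k^\ast}^2(f)\qquad\mbox{for }k^\ast\le r\le n/2.
\end{equation}
This is automatic when $(r\delta_r)$ is non increasing, but not when only
$(\delta_r)$ is. Without \eqref{H}, inequality \eqref{W} is false whatever the
constants (Proposition \ref{counter}). Under \eqref{H}, we prove
\begin{equation}\label{new}
\P\Big(S(f)\ge4.62\sqrt{n\overline\sigma_{k^\ast}^2(f)x}+1.34\,k^\ast x\Big)
\le e^{-x},\qquad x\ge0,
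\end{equation}
which implies \eqref{W}.

The argument of \cite{W} couples each block with a copy independent of the past,
by the conditional Kantorovich--Rubinstein duality of \cite{DPR}. It then bounds
the Laplace transform on a whole interval, treats small arguments separately, and
optimizes in two regimes. None of these steps is needed here. We fix a block
length $k$ and bound $\E\exp(tS(f))$ at the single point $t=3/(4k)$. There the
exponential of a block sum lies below a quadratic polynomial, to which the
definition of $\varphi$ applies directly. One explicit choice of $k$ then covers
both regimes.

The blocks go back to Bernstein \cite{Bernstein}. We separate the even blocks from
the odd ones by the Cauchy--Schwarz inequality, and take $t$ of order $1/k$, as in
\cite{W}, which follows Doukhan \cite{Doukhan}. The idea of testing dependence
only on linear and quadratic functions appears in \cite{BZ} for single
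observations. Uniform bounds on conditional moments of partial sums are used for
moderate deviations by Dedecker, Merlev\`ede, Peligrad and Utev \cite{DMPU}. No
result of these papers is used in our proofs.

Section \ref{prel} recalls the coefficients, Section \ref{dev} states the
inequalities, and Section \ref{ex} illustrates condition \eqref{H}. All proofs are
in Section \ref{pf}.

\section{Preliminaries: weak dependence coefficients}\label{prel}

Write $\mathcal M_j=\sigma(X_1,\ldots,X_j)$. Let $\mathcal F_r$ be the set of
measurable functions $g:\mathcal X^r\to[-1/2,1/2]$ that are $1$-Lipschitz for the
distance $d_r(y,z)=r^{-1}\sum_{i=1}^rd(y_i,z_i)$. We use the version of Rio's
coefficient adopted in \cite{W}.

\begin{dfn}
For a $\sigma$-algebra $\mathcal M$ and a random vector $Y$ in $\mathcal X^r$,
$$
\varphi(\mathcal M,Y)=\sup_{g\in\mathcal F_r}
\big\|\E(g(Y)\mid\mathcal M)-\E g(Y)\big\|_\infty .
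$$
\end{dfn}

The dependence assumption of \cite{W} is
\begin{equation}\label{MC}
\varphi\big(\mathcal M_j,(X_{j+r},\ldots,X_{j+2r-1})\big)\le\delta_r
\qquad\mbox{for }r\ge1,\ 1\le j\le n-2r+1.
\end{equation}
It carries no information for $r>n/2$. We do not require $(\delta_r)$ to be
monotone.

\section{Deviation inequality around the mean}\label{dev}

In this section \eqref{MC} holds, $f\in\mathcal F_1$ and $\E f(X_1)=0$.

\subsection{The Bernstein type inequality}

\begin{thm}\label{main}
Let $1\le m\le n$ be an integer and let $v\ge\overline\sigma_m^2(f)$ satisfy
$r\delta_r\le v$ for $m\le r\le n/2$. Then, for all $x\ge0$,
$$
\P\Big(S(f)\ge\frac8{\sqrt3}\sqrt{nvx}+\frac43\,mx\Big)\le e^{-x}.
$$
In particular, taking $m=k^\ast$ and $v=\overline\sigma_{k^\ast}^2(f)$, condition
\eqref{H} implies \eqref{new} and hence \eqref{W}.
\end{thm}

The theorem follows by choosing the block length $k$ in the next estimate.

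\begin{prop}\label{fixed}
Let $k\ge1$ be an integer and $v\ge\overline\sigma_{k\wedge n}^2(f)$. If
$2k\le n$, assume also that $k\delta_k\le v$. Then, for all $x\ge0$,
$$
\P\Big(S(f)\ge\frac{4nv}k+\frac{4kx}3\Big)\le e^{-x}.
$$
\end{prop}

Both results are proved in Subsection \ref{pfmain}.

\subsection{Remarks on Theorem \ref{main}}

When \eqref{H} fails, the theorem still applies with $m=k^\ast$, provided that $v$
is also at least $r\delta_r$ for $k^\ast\le r\le n/2$. Moreover, \eqref{W} itself
holds without \eqref{H} in the exponential regime. Indeed, Proposition \ref{fixed}
always applies to $k=k^\ast$ and $v=\overline\sigma_{k^\ast}^2(f)$, and
$$
\frac{4nv}{k^\ast}\le4\sqrt{2nvx}\le5.8\sqrt{nvx}
\qquad\mbox{whenever}\qquad x\ge\frac{nv}{2(k^\ast)^2}.
$$

The constant $5.8$ arises in \cite{W} as $\sqrt{2K}$, from the estimate
$\ln\E e^{tS(f)}\le Kn\overline\sigma_{k^\ast}^2(f)t^2$ with $K=4(3e-4)$.
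Optimizing that estimate actually gives $2\sqrt K\approx8.15$. Theorem \ref{main}
shows that the announced constant is nevertheless valid under \eqref{H}.

\section{Examples}\label{ex}

\subsection{A non mixing autoregression}

Let $(X_t)$ be the stationary solution in $[0,1]$ of $X_t=(X_{t-1}+\xi_t)/2$,
where the $\xi_t$ are iid Bernoulli$(1/2)$. This example is discussed in \cite{W}.
For $s\ge1$, $X_{j+s}$ is the sum of $2^{-s}X_j$ and a function of
$\xi_{j+1},\ldots,\xi_{j+s}$. Hence, for $g\in\mathcal F_r$, the variable
$\E(g(X_{j+r},\ldots,X_{j+2r-1})\mid\mathcal M_j)$ is a Lipschitz function of
$X_j$ with constant at most $r^{-1}\sum_{s\ge r}2^{-s}$. So \eqref{MC} holds with
$r\delta_r=2^{1-r}$, and \eqref{H} is automatic. It is equally automatic for
bounds of the form $r\delta_r=C\rho^r$ with $0<\rho<1$, such as those given in
\cite{W} for expanding maps.

\subsection{A Markov chain for which \eqref{H} cannot be omitted}

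\begin{prop}\label{counter}
Let $\mathcal X=[-1/2,1/2]$ with the usual distance, and let $f$ be the identity.
For every $C>0$ there are $\rho\in(0,1)$ and a centered stationary process
satisfying \eqref{MC} for all $n$ with $\delta_r=\rho^r/16$, such that $k^\ast=1$
and, for every large $n$, there is $x>0$ with
$$
\P\Big(S(f)\ge C\big(\sqrt{n\overline\sigma_{k^\ast}^2(f)x}+k^\ast x\big)\Big)
>e^{-x}.
$$
\end{prop}

The proof, given in Subsection \ref{pfcounter}, plays no part in that of Theorem
\ref{main}.

\section{Proofs}\label{pf}

\subsection{Proofs of Proposition \ref{fixed} and Theorem \ref{main}}
\label{pfmain}

\begin{proof}[Proof of Proposition \ref{fixed}]
Cut blocks of length $k$ off the right end of $\{1,\ldots,n\}$ until fewer than
$2k$ indices remain. Thus $n=n_0+pk$ with $k\wedge n\le n_0<2k$. Let $B_0$ be the
sum of the $f(X_i)$ over the first $n_0$ indices, and let $B_1,\ldots,B_p$ be the
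sums over the following blocks, from left to right. Put $\lambda=3/(2k)$. Then
$|\lambda B_j|\le3/2$ for every $j$, and since $q!\ge2\cdot3^{q-2}$ for $q\ge2$,
$$
e^y\le1+y+\frac{y^2}{2(1-|y|/3)}\le1+y+y^2\qquad\mbox{for }|y|\le3/2.
$$
As $\E B_0=0$ and $\E B_0^2\le n_0v$, we first get
\begin{equation}\label{first}
\E e^{\lambda B_0}\le1+\lambda^2n_0v\le e^{4\lambda vn_0/k}.
\end{equation}

Now let $1\le j\le p$, so that $n_0\ge k$ and $2k\le n$. The $j$-th block is
$\{i+k,\ldots,i+2k-1\}$ with $i=n_0+(j-2)k+1\ge1$, and $B_0,\ldots,B_{j-2}$ are
$\mathcal M_i$-measurable. The function $g(z)=k^{-1}\sum_{s=1}^kf(z_s)$ belongs to
$\mathcal F_k$. So does $g^2$, because $|g|\le1/2$. Applying \eqref{MC} to these
two functions gives
$$
\E(B_j\mid\mathcal M_i)\le k\delta_k\le v,\qquad
\E(B_j^2\mid\mathcal M_i)\le k\sigma_k^2(f)+k^2\delta_k\le2kv.
$$
Since $2k\lambda=3$, it follows that
\begin{equation}\label{next}
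\E(e^{\lambda B_j}\mid\mathcal M_i)\le1+\lambda v+2k\lambda^2v\le e^{4\lambda v}.
\end{equation}

Apply the Cauchy--Schwarz inequality, and remove the factors of each product from
right to left by \eqref{next} and \eqref{first}:
$$
\big(\E e^{\lambda S(f)/2}\big)^2\le
\E\Big(\prod_{j\text{ even}}e^{\lambda B_j}\Big)\,
\E\Big(\prod_{j\text{ odd}}e^{\lambda B_j}\Big)
\le e^{4\lambda v(n_0/k+p)}=e^{4\lambda nv/k}.
$$
Markov's inequality yields $\P(S(f)\ge4nv/k+2x/\lambda)\le e^{-x}$, and
$2/\lambda=4k/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $x>0$. Put $a=\sqrt{3nv/x}$ and $k=m+\lfloor a\rfloor$. Proposition
\ref{fixed} applies because $k\ge m$. Since $a\le k\le m+a$, its threshold
satisfies
$$
\frac{4nv}k+\frac{4kx}3=\frac{4x}3\Big(\frac{a^2}k+k\Big)
\le\frac{4x}3(2a+m)=\frac8{\sqrt3}\sqrt{nvx}+\frac43\,mx.
$$
The last assertion follows from $8/\sqrt3<4.62$ and $4/3<1.34$.
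\end{proof}

\subsection{Proof of Proposition \ref{counter}}\label{pfcounter}

Choose $\varepsilon\in(0,1/2]$ with $C(\sqrt{2\varepsilon}+2\varepsilon)\le1/32$,
and put $\rho=1-\varepsilon$. Let $(\theta_t)$ be the stationary Markov chain on
$\{0,1\}$ which, at each step, keeps its value with probability $\rho$ and is
otherwise redrawn from the Bernoulli$(\varepsilon)$ law. Let $(\xi_t)$ be iid
uniform on $\{-1/4,1/4\}$ and independent of $(\theta_t)$. Define
$$
X_t=\xi_t+(\theta_t-\varepsilon)/16.
$$

We first check \eqref{MC}. For $g\in\mathcal F_r$, put
$G=g(X_{j+r},\ldots,X_{j+2r-1})$ and $h(b)=\E(G\mid\theta_{j+r}=b)$. Changing
$(\theta_t)$ with $(\xi_t)$ fixed changes $G$ by at most $1/16$, so
$|h(1)-h(0)|\le1/16$. The chain avoids being redrawn for $r$ steps with
probability $\rho^r$, whence
$$
\E(G\mid\xi_t,\theta_t,\ t\le j)-\E G=\rho^r\big(h(\theta_j)-\E h(\theta_j)\big).
$$
Conditioning on $\mathcal M_j$ gives \eqref{MC} with $\delta_r=\rho^r/16$.

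Next, $\cov(\theta_t,\theta_{t+s})=\varepsilon\rho^{s+1}$ for $s\ge0$, so that
$$
\frac1{16}\le\sigma_k^2(f)\le\frac1{16}+\frac2{256}\sum_{s\ge0}\varepsilon\rho^s
\le1\qquad\mbox{for all }k.
$$
In particular $\delta_1\le\overline\sigma_1^2(f)$, that is, $k^\ast=1$.

Finally take $x=2\varepsilon n$. By the choice of $\varepsilon$, the threshold in
the proposition is at most $n/32$. If $\theta_1=\cdots=\theta_n=1$ and
$\xi_1+\cdots+\xi_n\ge0$, then $S(f)\ge n\rho/16\ge n/32$. This event has
probability at least $\varepsilon\rho^{n-1}/2$. As $\rho>e^{-2\varepsilon}$, this
exceeds $e^{-x}$ for all large $n$. \qed

\end{document}
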